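# Separating a Voronoi Diagram by Projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bhattiprolu and Har-Peled proved that any $n$ points in $\mathbb{R}^d$ can be split by a sphere into two parts of comparable size, so that $O(n^{1-1/d})$ new sites on the sphere keep the Voronoi cells of the two parts from touching. We give a shorter proof: add a grid of $O(n)$ points, pick a sparsely populated shell, and project its points onto a sphere inside the shell. The construction takes deterministic linear time and leaves at least $n/(2d+2)$ points on each side. As a by-product, their local search guarantee for piercing balls follows by a single induction.

## 1. Introduction

**Separators.** A separator is a small piece of a structure whose removal splits the rest evenly. The classical example is the planar separator theorem [LT79]. Miller et al. [MTTV97] showed that a system of balls of bounded ply can be separated by a sphere. Har-Peled [Har11] simplified their proof, building also on Smith and Wormald [SW98]. He takes the smallest ball holding a constant fraction of the centers and enlarges it by a random factor. This method is still in use; see Fox and Tidor [FT26].

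**Voronoi separators.** In dimension three and higher, all the cells of a Voronoi diagram may touch one another, so deleting a few sites need not help. Bhattiprolu and Har-Peled [BH14, Theorem 3.7] showed that *inserting* $O(n^{1-1/d})$ sites does. Their theorem and its variants underlie several analyses of local search for clustering [BV15, CKM16, BaH20]. We are not aware of an essentially different proof.

### 1.1. Our Results

**(A) A simpler proof of the Voronoi separator theorem.** Section 3 proves the theorem in full, with the new sites on the sphere and with no general position assumption. The expected linear running time becomes deterministic. The guaranteed fraction of points on each side, exponentially small in $d$ in [BH14], becomes $1/(2d+2)$. The only result used without proof is linear-time selection.

**(B) Local search by induction.** Section 4 derives from (A) the local search theorem of [BH14, Section 6]. The separator theorem does not depend on that section.

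**What becomes simpler?** The proof in [BH14] has four components.

1. A point just inside the sphere is blocked by several new sites, found by covering the directions around it with cones. Here each point near the sphere contributes just its projection. Its cell may then cross the sphere, but Lemma 3.1 shows that this is harmless.
2. A dense subset of the sphere is constructed and counted. Here a grid is added to the input and treated like the other points.
3. The sphere's center comes from a smallest enclosing ball. This needs the doubling constant and a separate approximation algorithm. Here it is read off from $2d$ order statistics.
4. The radius is random, which needs an expectation bound and restarts. Here it is found by halving.

**Relation to earlier work.** The plan of placing the sphere in a ring, and treating near and far points differently, is from [BH14], where nearby *outside* points are already projected. The closest earlier argument is in Appendix A of that paper. It pierces the balls crossing a sphere using nearby grid points and nearby input points, which do not lie on the sphere. Lemma 3.1, an application of the classical power of a point, is what lets us move such points onto the sphere.

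The observation in Lemma 3.2 appears for disks in [Har11]. Choosing a light shell among concentric ones is standard (see, e.g., [HM06]), and coordinate quantiles were used to locate dense balls in [HM05]. What we believe to be new is the use of Lemma 3.1, the ring of Lemma 3.3, and the resulting proof.

## 2. Preliminaries

The dimension $d\ge1$ is fixed, and hidden constants depend only on $d$. We work in the real RAM model with square roots. Balls are closed unless stated otherwise. For $0\le r<s$, let

$$\operatorname{shell}(r,s)=\{x\in\mathbb{R}^d : r<\|x\|<s\}.$$

We use the fact that the $k$th smallest of $n$ numbers can be found in deterministic $O(n)$ time [BFP+73].

The **Voronoi cell** of a site $p$ of a finite set $X$ consists of all $x\in\mathbb{R}^d$ with $\|x-p\|\le\|x-y\|$ for every $y\in X$.

**Definition 2.1.** Let $(P_1,P_2)$ be a partition of a finite set $P$. A finite set $Z$ is a **Voronoi separator** for it if, in the Voronoi diagram of $P\cup Z$, every cell of $P_1$ is disjoint from every cell of $P_2$. The points of $Z$ are called **guards**.

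**Observation 2.2.** If every ball that meets both $P_1$ and $P_2$ has a point of $Z$ in its interior, then $Z$ is a Voronoi separator.

Indeed, a point common to the cells of $p\in P_1$ and $q\in P_2$ is the center of a ball with $p$ and $q$ on its boundary and no site in its interior.

## 3. Computing a small Voronoi separator

Throughout this section, $P$ is a set of $n\ge2$ points in $\mathbb{R}^d$, and $k=\lceil n/(2d+2)\rceil$.

### 3.1. Preliminaries: two facts about balls, and a ring

**Lemma 3.1.** *If a ball $B$ contains points $p$ and $q$ with $0<\|p\|<R<\|q\|$, then $Rp/\|p\|$ or $Rq/\|q\|$ lies in the interior of $B$.*

*Proof.* Let $B$ have center $c$ and radius $\rho$, and let $\kappa=\|c\|^2-\rho^2$ be the power of the origin with respect to $B$. For a unit vector $u$, the point $tu$ is in $B$ exactly when

$$t^2-2\langle u,c\rangle\,t+\kappa\le0 .$$

So if the line spanned by $u$ meets $B$, it does so for $t$ in an interval $[t_1,t_2]$ with $t_1t_2=\kappa$. Moreover, $tu$ is interior to $B$ for $t_1<t<t_2$.

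- If $\kappa\ge R^2$, take $u=p/\|p\|$. Then $t_2\ge\|p\|>0$, so $0<t_1\le\|p\|<R$. Hence $t_2=\kappa/t_1>R$.
- If $\kappa<R^2$, take $u=q/\|q\|$. Then $t_2\ge\|q\|>R$. Hence $t_1=\kappa/t_2<R$.

In both cases $t_1<R<t_2$, so $Ru$ is interior to $B$. ∎

**Lemma 3.2.** *Let $0\le r<s$. If a ball $B$ contains a point of norm at most $r$ and a point of norm at least $s$, then $B\cap\operatorname{shell}(r,s)$ contains an open ball of diameter $s-r$.*

*Proof.* Let $B$ have center $c=\|c\|u$, where $u$ is a unit vector, and radius $\rho$. The triangle inequality gives $\|c\|-\rho\le r<s\le\|c\|+\rho$. Thus the segment from $ru$ to $su$ is part of a diameter of $B$. The open ball having this segment as a diameter lies in both $B$ and the shell. ∎

**Lemma 3.3.** *In $O(n)$ time one can apply a similarity after which at least $k$ points of $P$ have norm at most $2d+1$, and at least $k$ have norm at least $2d+2$.*

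*Proof.* Let $a_i$ be the $k$th smallest and $b_i$ the $k$th largest of the $i$th coordinates of the points, counted with multiplicity. Consider the box

$$Q=\{x : a_i\le x_i\le b_i \text{ for all } i\}.$$

Each of its $2d$ constraints excludes at most $k-1$ points. Since $n>(2d+2)(k-1)$, the box contains at least $2k-1$ points of $P$. If $k=1$ it contains all of $P$. So $Q$ contains at least two points, and its longest side has positive length.

Cut $Q$ in half across its longest side. One of the two closed halves contains at least $k$ points. Permute the axes, reflect, scale and translate so that

- the longest side is $[a_1,b_1]=[2d-2,\,2d+2]$,
- the other sides are centered at $0$, and so lie in $[-2,2]$, and
- the half with $x_1\le 2d$ contains at least $k$ points.

Every point of that half satisfies $\|x\|^2\le(2d)^2+4(d-1)<(2d+1)^2$. On the other hand, by the choice of $b_1$, at least $k$ points of $P$ satisfy $\|x\|\ge x_1\ge2d+2$. The work consists of $2d$ selections and a constant number of scans. ∎

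### 3.2. The Algorithm

Normalize $P$ by Lemma 3.3; the similarity is undone at the end. Let $m$ be the smallest power of two with $m^d\ge n$, and put $\ell=1/(3m)$.

**(A) Add a grid.** Let $G$ consist of the points of the lattice $\frac{\ell}{2d}\mathbb{Z}^d$ in the cube $[-2d-2,\,2d+2]^d$. Let $X=P\cup G$.

**(B) Find a light shell.** Start with $\operatorname{shell}(2d+1,2d+2)$. Repeat $\log_2m$ times: split the current shell at its middle radius, and keep the open half that has fewer points of $X$ (either one in case of a tie). Call the result $\operatorname{shell}(r,s)$. Its width is $s-r=1/m=3\ell$.

**(C) Project.** Choose $R\in(r+\ell,\,s-\ell)$ that is not the norm of a point of $P$. Output the sphere $S$ of radius $R$ about the origin, and the set

$$Z=\bigl\{Rx/\|x\| \;:\; x\in X\cap\operatorname{shell}(r,s)\bigr\}.$$

Let $P_1$ and $P_2$ be the sets of points of $P$ strictly inside and strictly outside $S$. By the choice of $R$, they partition $P$.

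### 3.3. Correctness

**Lemma 3.4.** *We have $|P_1|,|P_2|\ge k$ and $|Z|=O(n^{1-1/d})$. The algorithm takes $O(n)$ time.*

*Proof.* Since $2d+1<R<2d+2$, the first claim follows from Lemma 3.3.

The grid has $O(m)$ points along each axis, and $n^{1/d}\le m<2n^{1/d}$, so $|X|=O(n)$. After $j$ rounds of step (B), the current shell holds at most $|X|/2^j$ points. Therefore $|Z|\le|X|/m=O(n^{1-1/d})$.

Each round scans only the points of the current shell, so the costs form a geometric series with sum $O(n)$. One more scan finds $R$: take the midpoint between $r+\ell$ and the next larger element of $\{\|p\|:p\in P\}\cup\{s-\ell\}$. ∎

**Lemma 3.5.** *Every ball $B$ that contains a point $p\in P_1$ and a point $q\in P_2$ has a point of $Z$ in its interior.*

*Proof.* We first find a point $p'\in X\cap B$ in $\operatorname{shell}(r,R)$. If $\|p\|>r$, take $p'=p$. Otherwise $\|p\|\le r$ and $\|q\|>R$. By Lemma 3.2, the set $B\cap\operatorname{shell}(r,R)$ then contains an open ball of diameter $R-r>\ell$. The center of this ball is within distance $\frac{\sqrt d}{2}\cdot\frac{\ell}{2d}<\frac{\ell}{2}$ of a lattice point $p'$, so the ball contains $p'$. Since $\|p'\|<2d+2$, we have $p'\in G$.

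In the same way we find $q'\in X\cap B$ in $\operatorname{shell}(R,s)$. If $\|q\|<s$, take $q'=q$. Otherwise $\|p\|<R$ and $\|q\|\ge s$, and since $s-R>\ell$, Lemma 3.2 provides a point of $G$.

The projections of $p'$ and $q'$ both belong to $Z$. By Lemma 3.1, one of them is interior to $B$. ∎

### 3.4. The result

**Theorem 3.6.** *Given a set $P$ of $n\ge2$ points in $\mathbb{R}^d$, one can compute in deterministic $O(n)$ time a sphere $S$ disjoint from $P$, and a set $Z\subseteq S$, such that:*

1. *$|Z|=O(n^{1-1/d})$;*
2. *at least $n/(2d+2)$ points of $P$ lie inside $S$;*
3. *at least $n/(2d+2)$ points of $P$ lie outside $S$;*
4. *every ball containing points of $P$ on both sides of $S$ has a point of $Z$ in its interior. In particular, $Z$ is a Voronoi separator for the points inside $S$ and the points outside $S$.*

*Proof.* Combine Lemma 3.4, Lemma 3.5 and Observation 2.2. All four properties are preserved by similarities. ∎

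## 4. A PTAS for piercing balls via local search

Separators have been used to analyze local search since Mustafa and Ray [MR09] and Chan and Har-Peled [CH12]. The analysis in [BH14] clusters a local and an optimal solution together, using a second separator theorem. We instead apply Theorem 3.6 directly to an exchange. The recurrence that results is the familiar one behind $r$-divisions [Fre87], which [CKM16] also derives from Voronoi separators.

### 4.1. The Algorithm

Let $\mathcal{B}$ be a possibly infinite family of open or closed balls, described by an input of size $n$. A **hitting set** is a finite set of points that meets every ball of $\mathcal{B}$. We make the assumptions of [BH14, Section 6], except that the initial solution need not be a constant factor approximation.

- **(P1)** Some hitting set can be computed in $n^{O(1)}$ time.
- **(P2)** Given a hitting set $L$ of size $n^{O(1)}$ and $U\subseteq L$ with $|U|\le\lambda$, one can compute in $n^{O(\lambda)}$ time a smallest $W$ for which $(L\setminus U)\cup W$ is a hitting set.

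The algorithm starts with the set given by (P1). As long as it can replace at most $\lambda$ points by fewer points and still have a hitting set, it does so. Let $L$ be the final set.

### 4.2. Quality of approximation

An **exchange** is a pair $(U,W)$ of disjoint finite sets such that $U\subseteq L$ and $(L\setminus U)\cup W$ is a hitting set. Its **size** is $|U|+|W|$ and its **gain** is $|U|-|W|$. By the stopping rule, an exchange of size at most $\lambda$ has gain at most $0$.

**Lemma 4.1.** *Let $(U,W)$ be an exchange of size at least $2$, and let $S$ and $Z$ be given by Theorem 3.6 for $U\cup W$. Let $U_1,W_1$ be the parts of $U,W$ inside $S$, and $U_2,W_2$ the parts outside. Then $(U_i,W_i\cup Z)$ is an exchange for $i=1,2$.*

*Proof.* The two sets are disjoint because $S$ avoids $U\cup W$. Consider a ball of $\mathcal{B}$ that misses $L\setminus U_i$. It contains a point of $U_i$, since $L$ is a hitting set. It also misses $L\setminus U$, so it contains a point of $W$. Either that point is in $W_i$, or the ball contains points of $U\cup W$ on both sides of $S$. In the latter case, Theorem 3.6 applied to its closure puts a point of $Z$ in the ball. ∎

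Put $\alpha=1-1/d$ and $\beta=1/(2d+2)$. Let $C>0$ be such that Theorem 3.6 uses at most $CN^\alpha$ guards for $N$ points. For $0<\varepsilon\le1$, define

$$\eta=\beta^\alpha+(1-\beta)^\alpha-1>0,\qquad D=4C/\eta,\qquad\delta=\varepsilon/3,$$

and run the algorithm with

$$\lambda=\left\lceil\max\left\{(D/\delta)^d/\beta,\ (C/\beta)^d\right\}\right\rceil=O(1/\varepsilon^d).$$

**Lemma 4.2.** *Every exchange of size $N\ge\beta\lambda$ has gain at most $\delta N-DN^\alpha$.*

*Proof.* We use induction on $N$. If $N\le\lambda$, the gain is at most $0$, while the bound is nonnegative because $\delta N^{1/d}\ge\delta(\beta\lambda)^{1/d}\ge D$.

If $N>\lambda$, apply Lemma 4.1, and write $N_i=|U_i|+|W_i|$ and $z=|Z|$. We have $\beta N\le N_i\le(1-\beta)N$ and $z\le CN^\alpha<\beta N$. So both new exchanges have size $N_i+z\in[\beta\lambda,N)$, and the induction hypothesis applies to them. By concavity, $N_1^\alpha+N_2^\alpha\ge(1+\eta)N^\alpha$.

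The original gain is $2z$ plus the sum of the two new gains. It is therefore at most

$$2z+\delta(N+2z)-D\,(N_1^\alpha+N_2^\alpha)\;\le\;\delta N-DN^\alpha+(4z-D\eta N^\alpha).$$

The last term is at most $0$, since $D\eta=4C$. ∎

### 4.3. The result

**Theorem 4.3.** *Under (P1) and (P2), for any $0<\varepsilon\le1$, local search computes in $n^{O(1/\varepsilon^d)}$ time a hitting set of size at most $1+\varepsilon$ times the minimum.*

*Proof.* Let $L^*$ be a minimum hitting set. Then $(L\setminus L^*,\,L^*\setminus L)$ is an exchange with gain $|L|-|L^*|$. By Lemma 4.2, or by the stopping rule if the exchange has size below $\beta\lambda$, this gain is at most $\delta(|L|+|L^*|)$. Hence

$$|L|\le\frac{1+\delta}{1-\delta}\,|L^*|\le(1+\varepsilon)\,|L^*|.$$

Each replacement shrinks the solution, so there are $n^{O(1)}$ rounds. A round tries $n^{O(\lambda)}$ subsets, each in $n^{O(\lambda)}$ time. ∎

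## 5. Conclusions

The Voronoi separator theorem needs only a ring, a grid, and the fact that a ball containing points on both sides of a sphere contains the projection of one of them. We have not tried to optimize the constant in the number of guards, which is $d^{O(d)}$ because of the grid. We have also not revisited the exact algorithm of [BH14] for a prescribed partition, which is how (P2) is verified there for that problem.
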